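\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sop}{\operatorname{S}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l_-}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
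\newcommand{\sltwo}{\mathfrak{sl}(2,\RR)}

\title{Negative Ricci Curvature on Levi Extensions\\ by Stretching a Flag}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stable radical criterion for negative Ricci
curvature from arXiv:2611.40752. The metric on the nilradical is stretched
along a single flag. In the limit, the Ricci curvature of the reductive
part needs to be controlled only on the stabilizer of the flag, and the
relevant part of that stabilizer is solvable. The proof uses no roots,
no weights and no classification of modules, and it computes no mixed
Ricci term between Levi factors. We also shorten the proof of the
accompanying theorem on direct sums with \(\mathfrak{sl}(2,\mathbb R)\).
\end{abstract}

\section{Introduction}

When does a Lie group have a left-invariant metric of negative Ricci
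curvature, given that some element of its radical expands the nilradical?
For a large class of Levi factors this was settled in \cite{Source}.
The proof there deforms the metric separately for the compact factors,
the split factors and the centre of the reductive part, and checks that
these deformations are compatible. We show that one deformation serves
for all three.

All Lie algebras below are real and of finite dimension, and inner
products are positive definite. An inner product is \emph{Ricci negative}
if \(\Ric(x,x)<0\) for all \(x\ne0\).

\subsection*{Direct sums with a split factor}

No inner product on \(\sltwo\) is Ricci negative \cite{Milnor}.
Nevertheless, \cite[Theorem~3.1]{Source} shows that \(\sltwo\oplus\fh\)
has a Ricci negative inner product whenever \(\fh\ne0\) does. This
answered a question of J.~Lauret and Will \cite[Section~2.2]{LWSurvey},
and it is needed below for the split factors that centralize the
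nilradical. We prove it as Theorem~\ref{thm:sum}. The metric is the one
found in \cite{Source}. Our contribution there is only a shorter
verification, in which symmetry and continuity replace most of the
computation.

\subsection*{Stable directions and the criterion}

Let \(\fr\) and \(\fn\) be the radical and the nilradical of \(\fg\).
An element \(Y\in\fr\) is \emph{stable} if the spectrum of
\(\ad_Y|_{\fn}\) lies in the open right half-plane. Such elements
appear in Heintze's description of negative sectional curvature
\cite{Heintze}. Nikolayevsky and Nikonorov showed that a solvable algebra
with a stable element has a Ricci negative inner product
\cite[Theorem~2]{NN}. Will \cite{WillI,WillII} and E.~Lauret and Will
\cite{LW} constructed examples with compact and noncompact Levi factors,
under additional conditions on the action. The result we reprove is
\cite[Theorem~1.1]{Source}.

\begin{theorem}[Stable radical criterion]\label{thm:main}
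Let \(\fg=\fb\ltimes\fr\) be a Levi decomposition in which
\[
 \fb=\fu\oplus\fl\oplus\sltwo^{\oplus k},\qquad k\ge0,
\]
where \(\fu\) is zero or compact semisimple, and \(\fl\) is zero or
semisimple with a Ricci negative inner product. Assume that \(\fn\ne0\)
and that \(\fr\) has a stable element. Then \(\fg\) has a Ricci negative
inner product if and only if \(\fu\) acts faithfully on \(\fn\).
In that case the inner product can be chosen to extend any given Ricci
negative inner product on \(\fl\).
\end{theorem}

\subsection*{The flag argument and its sources}

The problem reduces to a semidirect product \((\fb\oplus\fa)\ltimes V\)
with \(\fa\) and \(V\) abelian. The action on \(V\) lowers the Ricci
curvature of \(Z\in\fb\oplus\fa\) by the squared norm of the symmetric
part of the operator by which \(Z\) acts. We stretch \(V\) along a
maximal \(\fa\)-invariant flag. If \(Z\) moves the flag, this symmetric
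part becomes unbounded. The elements that preserve the flag act as a
solvable algebra. So it is enough to give the compact and split factors
an inner product whose Ricci form is negative on one prescribed solvable
subalgebra, and this takes a few lines (Lemma~\ref{lem:solvable}).

The closest earlier argument is the proof of \cite[Theorem~2(2)]{NN}
for solvable algebras. We take from it the stretching along a flag and
the slight distortion of the two-dimensional steps. There the whole
algebra preserves the flag and the brackets converge. Here the Levi
factor in general does not, and we make use of the divergence.
Diagonal stretching of a module also occurs in
\cite[Lemma~4.2 and Proposition~5.1]{Source}, for compact algebras.
The preliminary reductions and the final rescaling of \(Y\) follow
\cite{Source}, and the rescaling goes back to \cite{Heintze}.

The new step is the reduction to the stabilizer in
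Proposition~\ref{prop:flag}. It replaces the following parts of
\cite[Section~4]{Source}: the equivariant degeneration to joint
characters, the deformation along weight planes, the tensor product
description of the modules of \(\sltwo^{\oplus k}\) with its separate
deformation, and the trace identities for the mixed terms. No result of
\cite{Source} is assumed below.

\section{Ricci formulas and structural lemmas}

Put \(\Sop(T)=(T+T^*)/2\) and \(\|T\|^2=\tr TT^*\). Let \((e_i)\) be an
orthonormal basis of a metric Lie algebra, and define \(H\) by
\(\langle H,x\rangle=\tr\ad_x\). The standard Ricci formula
\cite[Corollary~7.38]{Besse}, with the Killing form absorbed into the
first term, reads
\begin{equation}\label{eq:ricci}
 \Ric(x,x)=-\|\Sop(\ad_x)\|^2
   +\frac14\sum_{i,j}\langle[e_i,e_j],x\rangle^2
   -\langle[H,x],x\rangle .
\end{equation}
In particular \(\Ric\) is a polynomial in the structure constants of an
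orthonormal basis. The Ricci form of an orthogonal sum of ideals is the
direct sum of their Ricci forms. The two eigenspaces of an isometric
involutive automorphism are orthogonal for \(\Ric\).

We use three classical facts \cite[Chapter~I, \S\S5--6]{Bourbaki}:
\([\fg,\fr]\subseteq\fn\); the nilradical consists of those \(x\in\fr\)
for which \(\ad_x\) is nilpotent; and any two Levi subalgebras are
conjugate under an automorphism of \(\fg\).

\begin{lemma}\label{lem:structure}
If \(\fg=\fb\ltimes\fr\) has a stable element, then
\(\fg=(\fb\oplus\fa)\ltimes\fn\), where \(\fa\) is abelian, commutes
with \(\fb\), and contains a stable element \(Y\). No nonzero element of
\(\fa\) acts nilpotently on \(\fn\).
\end{lemma}

\begin{proof}
Let \(Y\) be stable. Since \(\ad_Y\) maps \(\fg\) into \(\fn\) and is
invertible on \(\fn\), the subalgebra \(\fq=\ker\ad_Y\) is a complement
to \(\fn\). Put \(\fa=\fq\cap\fr\). Then \(Y\in\fa\) and
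\([\fq,\fa]\subseteq\fq\cap\fn=0\). As \(\fq/\fa\cong\fg/\fr\), we have
\(\fq=\fb'\oplus\fa\) for a Levi subalgebra \(\fb'\) of \(\fg\).
Replacing \(Y\) by its image under an automorphism, we may assume
\(\fb'=\fb\). If \(A\in\fa\) acts nilpotently on \(\fn\), then
\(\ad_A\) is nilpotent on \(\fg\), so \(A\in\fa\cap\fn=0\).
\end{proof}

The next obstruction is known \cite[Lemma~1.6]{JP},
\cite[Proposition~2.1]{Araujo}. We recall its proof.

\begin{lemma}\label{lem:bochner}
If \(\fg\) has a compact semisimple ideal \(\mathfrak k\ne0\), then no
inner product on \(\fg\) is Ricci negative.
\end{lemma}

\begin{proof}
Let \(X\) maximize \(|X|\) on the unit sphere of the negative Killing
form of \(\mathfrak k\). The adjoint action preserves this sphere.
The right-invariant field \(\widetilde X\) is a Killing field of length
\(|\operatorname{Ad}(g^{-1})X|\) at \(g\), so its length is largest at
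the identity. At that point Bochner's formula gives
\(\Ric(X,X)=|\nabla\widetilde X|^2-\frac12\Delta|\widetilde X|^2\ge0\).
\end{proof}

Finally, consider \((\fb\oplus\fa)\ltimes_\pi V\) with \(\fb\)
semisimple, \(\fa\) and \(V\) abelian, and the three summands
orthogonal. Then \(H\in\fa\). For \(X\in\fb\), \(A\in\fa\) and an
orthonormal basis \((e_i)\) of \(\fb\oplus\fa\), formula
\eqref{eq:ricci} gives
\begin{align}
 \Ric(X+A,X+A)&=\Ric_{\fb}(X,X)-\|\Sop(\pi(X+A))\|^2,\label{eq:base}\\
 \Ric|_V&=\frac12\sum_i[\pi(e_i),\pi(e_i)^*]-\Sop(\pi(H)).\label{eq:fibre}
\end{align}
In \eqref{eq:fibre} the form is written as an operator. Changing the
sign of \(V\) is an isometric automorphism, so
\(\Ric(\fb\oplus\fa,V)=0\).

\section{Adding a split three-dimensional factor}

\begin{theorem}\label{thm:sum}
Every Ricci negative inner product on a Lie algebra \(\fh\ne0\) extends
to a Ricci negative inner product on \(\sltwo^{\oplus m}\oplus\fh\),
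for each \(m\ge1\).
\end{theorem}

\begin{proof}
By induction we may take \(m=1\). A one-dimensional algebra is flat, so
\(\dim\fh\ge2\) and there is a unit vector \(v\in\fh\) with
\(\tr\ad_v=0\). For \(t\ge0\) consider the Lie algebra with basis
\(k,p,q\) and brackets
\[
 [k,p]=q,\qquad [k,q]=-p,\qquad [p,q]=-tk .
\]
For \(t>0\) it is \(\sltwo\). On its direct sum with \(\fh\), declare
\(k\), \(q\) and \(P=p+2tv\) to be orthonormal and orthogonal to
\(\fh\). These three vectors have traceless adjoints. Hence
\(H\in\fh\), and the last term of \eqref{eq:ricci} vanishes on their
span. Changing the signs of \(k\) and \(q\) is an isometric
automorphism, so we may treat \(\RR k\oplus\RR q\) and
\(\RR P\oplus\fh\) separately.

For \(x=\alpha k+\beta q\), we have \([x,\fh]=0\) and
\[
 [x,k]=\beta(P-2tv),\qquad [x,q]=-\alpha(P-2tv),\qquad
 [x,P]=\alpha q+t\beta k .
\]
Only \([k,P]=q\) and \([P,q]=-tk\) contribute to the sum in
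\eqref{eq:ricci}. Thus
\begin{align*}
 \Ric(x,x)&=-\tfrac12(1+t)^2\beta^2-2t^2(\alpha^2+\beta^2)
            +\tfrac12(\beta^2+t^2\alpha^2)\\
          &=-\tfrac32t^2\alpha^2-\bigl(t+\tfrac52t^2\bigr)\beta^2,
\end{align*}
which is negative definite for \(t>0\).

Next, \([P,k]=-q\) and \([P,q]=-tk\), and \([k,q]\) is the only bracket
of frame vectors with a \(P\)-component. Therefore
\(\Ric(P,P)\le-\frac12(1+t)^2+\frac12\le-t\).
The structure constants of the frame are polynomials in \(t\), and at
\(t=0\) the direct sum is orthogonal. So there are constants
\(\lambda,c>0\) such that, for small \(t\), all \(\xi\in\RR\) and all
\(w\in\fh\),
\[
 \Ric(\xi P+w,\xi P+w)\le-t\xi^2+2ct|\xi||w|-(\lambda-ct)|w|^2 .
\]
The right side is negative definite once \(0<c^2t<\lambda-ct\).
\end{proof}

For \(m=1\) the only pairing between the two ideals is
\(\langle p,w\rangle=-2t\langle v,w\rangle\). If \(\fh\) has nonzero
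nilradical, any unit vector in it can serve as \(v\). This gives the
last assertion of \cite[Theorem~3.1]{Source} as well.

\section{Proof of the criterion}\label{sec:proof}

Write \(\fg=(\fb\oplus\fa)\ltimes\fn\) as in Lemma~\ref{lem:structure}.
An ideal of \(\fb\) that acts trivially on \(\fn\) is then a direct
summand of \(\fg\). Applied to the kernel of the action of \(\fu\), this
and Lemma~\ref{lem:bochner} show that faithfulness is necessary.

Suppose now that \(\fu\) acts faithfully. By Theorem~\ref{thm:sum} we
may discard those of the \(k\) split factors that act trivially. Then
\(\fb=\ff\oplus\fl\), where \(\ff\) is the sum of \(\fu\) and the
remaining split factors. Every simple ideal of \(\ff\) acts
nontrivially, so \(\ff\) acts faithfully.

Multiplying the bracket on \(\fn\times\fn\) by \(\varepsilon\ne0\) gives
an isomorphic Lie algebra, the isomorphism being a rescaling of \(\fn\).
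An inner product that is Ricci negative for \(\varepsilon=0\) remains so
for small \(\varepsilon\). We may therefore replace \(\fn\) by its
underlying abelian algebra \(V\). Let \(\pi\) be the action of
\(\fb\oplus\fa\) on \(V\), and put \(D=\pi(Y)\).

\subsection{Negativity on a solvable subalgebra}

\begin{lemma}\label{lem:solvable}
For every solvable subalgebra \(\fs\subseteq\ff\) there is an inner
product on \(\ff\) whose Ricci form is negative definite on \(\fs\).
\end{lemma}

\begin{proof}
The projections of \(\fs\) to the summands of \(\ff\) are solvable, and
\(\fs\) lies in their sum. Taking orthogonal sums, we may assume that
\(\ff\) is compact semisimple or is \(\sltwo\). In both cases \(H=0\).

Let \(\ff\) be compact, and let \(Q\) be its negative Killing form.
Subalgebras of \(\ff\) are reductive, so \(\fs\) is abelian. Take a
\(Q\)-orthonormal basis \(E_1,\dots,E_n\) of \(\fs^\perp\). Keep \(Q\)
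on \(\fs\), and declare the vectors \(e_i=E_i/i\) to be orthonormal and
orthogonal to \(\fs\). For \(0\ne X\in\fs\), the operator \(\ad_X\)
vanishes on \(\fs\) and has a nonzero skew matrix \((x_{ij})\) in the
basis \((E_i)\). Its matrix in the basis \((e_i)\) is
\((i\,x_{ij}/j)\). Invariance of \(Q\) gives
\(\langle[e_i,e_j],X\rangle=x_{ji}/(ij)\) and
\(\langle[\fs,\ff],X\rangle=0\). By \eqref{eq:ricci},
\[
 \Ric(X,X)=\frac14\sum_{i\ne j}
   \frac{1-(i^2-j^2)^2}{i^2j^2}\,x_{ij}^2<0 .
\]
(The source paper obtains this sign on a Cartan subalgebra from unequal
lengths in each root plane \cite[Section~4.2]{Source}.)

On \(\sltwo\) use \(\langle X,X'\rangle=\tr X'X^{\mathsf T}\). Then
\(\ad_X^*=\ad_{X^{\mathsf T}}\) and \(\|\ad_X\|^2=4\|X\|^2\). The sum in
\eqref{eq:ricci} equals
\(\sum_i\|[e_i^{\mathsf T},X]\|^2=\|\ad_X\|^2\), so
\[
 \Ric(X,X)=-4\|\Sop(X)\|^2+\|X\|^2=-\|X\|^2-2\tr X^2 .
\]
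This is negative on nonzero upper triangular matrices, and it equals
\(-1\) at
\(X_0=\left(\begin{smallmatrix}0&-4\\1&0\end{smallmatrix}\right)\).
By Lie's theorem \(\fs\) preserves a line in \(\CC^2\). If the line is
real, \(\fs\) is conjugate under \(\mathrm{GL}(2,\RR)\) into the upper
triangular matrices. Otherwise it is conjugate into
\(\mathfrak{so}(2)\), and hence into \(\RR X_0\). Pull the inner product
back by this conjugation.
\end{proof}

\subsection{Stretching along a flag}

For an operator \(T\) on a Euclidean space, put
\(C(T)=\frac12[T,T^*]-(\tr T)\Sop(T)\).

\begin{proposition}\label{prop:flag}
There are inner products on \(\fb\) and \(V\), the first extending the
given one on \(\fl\), such that \(C(D)\) is negative definite and
\begin{equation}\label{eq:goal}
 \Ric_{\fb}(X,X)<\|\Sop(\pi(X+A))\|^2
 \qquad\text{for all } 0\ne X+A\in\fb\oplus\fa .
\end{equation}
\end{proposition}

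\begin{proof}
Choose a composition series \(0=V_0\subset\dots\subset V_m=V\) of the
\(\fa\)-module \(V\), and let \(\fp\subseteq\fb\oplus\fa\) be the
subalgebra preserving every \(V_j\). Since \(\fa\) is abelian, each
simple quotient \(V_j/V_{j-1}\) can be identified with \(\RR\) or
\(\CC\) so that its \(\fa\)-endomorphisms are exactly the scalars.
As \(\fp\) commutes with \(\fa\), it acts on each quotient by scalars.
Hence \(\pi(\fp)\) is solvable.

\emph{The inner product on \(\fb\).} We have
\([\ker\pi,\ff]\subseteq\ff\cap\ker\pi=0\), so \(\ker\pi\) projects to
zero in \(\ff\). The projection \(\fs\) of \(\fp\) to \(\ff\) is
therefore a quotient of \(\pi(\fp)\), and is solvable. Apply
Lemma~\ref{lem:solvable} to \(\fs\), and take the orthogonal sum with
\(\fl\). Then
\begin{equation}\label{eq:stabilizer}
 \Ric_{\fb}(X,X)<0\qquad\text{whenever } X+A\in\fp \text{ and } X\ne0 .
\end{equation}

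\emph{The inner product on \(V\).} For \(\sigma>0\), lift the basis
\(1\) of each real quotient and the basis \(1,\sigma i\) of each complex
quotient to \(V\). In the resulting basis of \(V\), write \(\pi(Z)\) as
a block matrix \((Z_{ij})\). It is block upper triangular exactly when
\(Z\in\fp\), and then its diagonal blocks have the form
\begin{equation}\label{eq:blocks}
 (x)\qquad\text{or}\qquad
 \begin{pmatrix}x&-\sigma y\\ y/\sigma&x\end{pmatrix}.
\end{equation}
Let \(D_0\) be the block diagonal part of the matrix of \(D\). Its
entries \(x\) are positive because \(Y\) is stable. For \(\sigma=1\) the
matrix \(D_0\) is normal with positive definite symmetric part, so
\(C(D_0)<0\). Fix \(\sigma\ne1\) so close to \(1\) that this still
holds. Because \(\sigma\ne1\), a block \eqref{eq:blocks} with zero
symmetric part is zero.

For \(t\ge1\), make this basis orthogonal and give the vectors of the
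\(j\)th block length \(t^j\). In the normalized basis, \(\pi(Z)\) has
the matrix
\[
 \pi_t(Z)=(t^{\,i-j}Z_{ij}).
\]
As \(t\to\infty\) we have \(\pi_t(Y)\to D_0\). Thus \(C(D)<0\) for all
large \(t\).

\emph{The inequality.} Suppose that \eqref{eq:goal} fails along a
sequence \(t\to\infty\). Then there are vectors \(Z^t=X^t+A^t\), of
length one in a fixed norm, with
\begin{equation}\label{eq:failure}
 \|\Sop(\pi_t(Z^t))\|^2\le\Ric_{\fb}(X^t,X^t).
\end{equation}
Pass to a subsequence with \(Z^t\to Z=X+A\ne0\). The right side of
\eqref{eq:failure} is bounded. Hence so are the blocks
\[
 t^{\,i-j}Z^t_{ij}+t^{\,j-i}(Z^t_{ji})^{\mathsf T}
\]
of \(2\Sop(\pi_t(Z^t))\). For \(i>j\), division by \(t^{\,i-j}\) gives
\(Z_{ij}=0\). So \(Z\in\fp\). Keeping only the diagonal blocks in
\eqref{eq:failure} and passing to the limit gives
\[
 \sum_j\|\Sop(Z_{jj})\|^2\le\Ric_{\fb}(X,X).
\]
By \eqref{eq:stabilizer} this forces \(X=0\), and then every \(Z_{jj}\)
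vanishes. Thus \(\pi(A)\) is nilpotent, and \(A=0\) by
Lemma~\ref{lem:structure}. This contradicts \(Z\ne0\).
\end{proof}

\subsection{The nilradical block}

Fix the inner products of Proposition~\ref{prop:flag}. Since
\(\tr D>0\), we have \(\fa=\RR Y\oplus\fa_0\), where
\(\fa_0=\{A\in\fa:\tr\pi(A)=0\}\). Fix any inner product on \(\fa_0\),
give \(Y\) length \(1/R\), and make \(\fb\), \(\RR Y\), \(\fa_0\) and
\(V\) orthogonal. By \eqref{eq:base} and \eqref{eq:goal}, the Ricci form
is negative definite on \(\fb\oplus\fa\) for every \(R>0\). The vector
\(RY\) has length one and \(H=R^2(\tr D)Y\), so \eqref{eq:fibre} becomes
\[
 \Ric|_V=R^2C(D)+(\text{an operator independent of }R).
\]
This is negative definite for large \(R\). Since
\(\Ric(\fb\oplus\fa,V)=0\), the inner product is Ricci negative.
Neither of the reductions at the start of this section changes the inner
product on \(\fl\). Theorem~\ref{thm:main} is proved. \qed

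\section{A further question}

Section~\ref{sec:proof} uses only two properties of the semisimple
algebra \(\ff\): it acts faithfully, and it satisfies
Lemma~\ref{lem:solvable}. Does that lemma hold for every real semisimple
Lie algebra? If so, the same proof would allow arbitrary additional
simple factors in Theorem~\ref{thm:main}, provided that they act
nontrivially on \(\fn\). This would include \(\mathfrak{sl}(2,\CC)\),
for which the existence of a Ricci negative inner product is listed as
open in \cite[Section~2.2]{LWSurvey}.

\end{document}
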